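\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\as}{\mathrm{as}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mvn}{\sim_{\mathrm{asMvN}}}
\newcommand{\limone}{\varprojlim\nolimits^1}
\DeclareMathOperator{\Prim}{Prim}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
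\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[$\Oi$-stable $C^\ast$-algebras up to isomorphism]{Classification of $\Oi$-stable $C^\ast$-algebras up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all separable, nuclear, $\Oi$-stable $C^\ast$-algebras up to isomorphism. This removes from the theorem of Kirchberg and Gabe the hypothesis that the algebras are stable or unital. The invariant is ideal-related $KK$-theory, together with the family of unital quotients and one $K$-theory class which replaces the class of the unit. We determine the range of the new data, and show by example that the class contains more information than the units of all the unital quotients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

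The classification of simple, separable, nuclear, purely infinite $C^\ast$-algebras by Kirchberg and Phillips (see \cite{Phi00,Ror}) has a stable version and a unital version. By Zhang's dichotomy \cite{Zha} these two cover all cases. Kirchberg \cite{Kir} extended the classification to non-simple, separable, nuclear $C^\ast$-algebras which are $\Oi$-stable, that is, satisfy $A\cong A\otimes\Oi$. Gabe \cite{Gab} gave a complete proof, again in a stable and a unital version. The invariant is ideal-related $KK$-theory.

Without simplicity the dichotomy fails, as $C_0(\mathbb R)\otimes\Oi$ shows. In fact, a separable, purely infinite $C^\ast$-algebra is stable exactly when it has no non-zero unital quotient \cite[Theorem 4.24]{KR1}. So a non-unital algebra with a non-zero unital quotient is determined by the Kirchberg--Gabe theorem only up to stable isomorphism. The aim of this paper is to classify the whole class up to isomorphism, with no restriction on the ideal lattice and no UCT assumption.\footnote{According to the recent preprint \cite{OAI}, every separable, nuclear, weakly purely infinite $C^\ast$-algebra belongs to this class. Nothing below depends on that result.}

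The closest earlier work on the non-stable, non-unital case concerns a single extension. Eilers, Restorff and Ruiz \cite{ERR1} classified non-unital graph algebras with one non-trivial ideal, and Gabe and Ruiz \cite{GR2} classified certain non-unital extensions with a unital quotient. In \cite{GR1}, Gabe and Ruiz asked which additional information is needed for the strong classification of non-stable graph algebras with primitive ideal space $\mathbb N\cup\{\infty\}$. Theorem \ref{t:class} below supplies this information for the $\Oi$-stable ones. The main difficulty in general is that there need not be a largest unital quotient.

\subsection*{The invariant}

We use the terminology of \cite{Gab}. Let $X$ be a topological space. An \emph{$X$-$C^\ast$-algebra} is a $C^\ast$-algebra $A$ with an order preserving map $U\mapsto A(U)$, the action, from open subsets of $X$ to ideals of $A$. It is \emph{tight} if the action is an order isomorphism, as for $X=\Prim A$. A map $\phi\colon A\to B$ is \emph{$X$-equivariant} if $\phi(A(U))\subseteq B(U)$ for all $U$. An \emph{$X$-isomorphism} is a $\ast$-isomorphism for which these inclusions are equalities.

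By a \emph{filter} of open sets, or of ideals, we always mean the family of those which contain a member of some fixed decreasing sequence. The sequence is called a \emph{base}. The first new ingredient of the invariant is
\[
\U_A:=\{U\subseteq X\text{ open}: A/A(U)\text{ is unital}\},
\]
where the zero algebra counts as unital. This is a filter when $A$ is separable and the action preserves infima.

For any filter $\U$ of open sets, let $K_\ast(A;\U)$ be the $K$-theory of the quotient of $C_b([0,\infty),A\otimes\K)$ by the paths which tend to zero modulo $A(U)\otimes\K$ for every $U\in\U$. For any base $(U_n)$ there is a Milnor sequence
\begin{equation}\label{eq:milnorintro}
0\to\limone K_{1-i}(A/A(U_n))\to K_i(A;\U)\to\varprojlim K_i(A/A(U_n))\to0,
\end{equation}
just as for Phillips' representable $K$-theory \cite{Phi89}, on which these groups are modelled. Every $x\in KK(X;A,B)$ induces a homomorphism $\Gamma^\U(x)\colon K_\ast(A;\U)\to K_\ast(B;\U)$.

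Suppose that $\U\subseteq\U_A$. A continuous approximate identity of $A$ converges in norm in each unital quotient, so it gives a projection in the above quotient of the algebra of paths. Its class
\[
[1_A]\in K_0(A;\U)
\]
is the second new ingredient. We call it the \emph{unit class}, although $A$ need not be unital.

\subsection*{The main results -- classification}

As in \cite{Gab}, we classify maps as well as algebras. The role of unital maps is taken by the \emph{non-degenerate} ones, those with $\overline{\phi(A)B}=B$.

An action is \emph{lower semicontinuous} if it preserves infima, and \emph{monotone continuous} if it also preserves suprema of non-empty directed sets. It is \emph{upper semicontinuous} if it preserves suprema, and \emph{$X$-compact} if it preserves compact containment (the way-below relation). If $A$ is lower semicontinuous, then for each ideal $I$ there is a smallest open set $\Psi_A(I)$ with $I\subseteq A(\Psi_A(I))$. A $\ast$-homomorphism $\phi\colon A\to B$ is \emph{$X$-full} if $\phi(I)$ generates the ideal $B(\Psi_A(I))$ for every $I$.

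\begin{introtheorem}[Existence]\label{t:exist}
Let $A$ be a separable, exact, monotone continuous $X$-$C^\ast$-algebra, let $B$ be a separable, $\Oi$-stable, upper semicontinuous, $X$-compact $X$-$C^\ast$-algebra, and put $\U=\U_A$. An element $x\in KK_\nuc(X;A,B)$ is the class of a non-degenerate, nuclear, $X$-full $\ast$-homomorphism $A\to B$ if and only if
\begin{itemize}
\item[(1)] $A(U)=A$ implies $B(U)=B$;
\item[(2)] for an ideal $I$ of $B$, the quotient $B/I$ is unital exactly when $I\supseteq B(U)$ for some $U\in\U$; and
\item[(3)] $\Gamma^\U(x)[1_A]=[1_B]$ in $K_0(B;\U)$.
\end{itemize}
\end{introtheorem}

\begin{introtheorem}[Uniqueness]\label{t:unique}
Let $A$ be a separable, exact, lower semicontinuous $X$-$C^\ast$-algebra, and let $B$ be a separable, $\Oi$-stable $X$-$C^\ast$-algebra. Two non-degenerate, nuclear, $X$-full $\ast$-homomorphisms $A\to B$ have the same class in $KK_\nuc(X;A,B)$ if and only if they are asymptotically unitarily equivalent.
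\end{introtheorem}

Here and below, asymptotic unitary equivalence is implemented by a norm-continuous path of multiplier unitaries. The main result is the following.

\begin{introtheorem}[Classification]\label{t:class}
Let $A$ and $B$ be separable, nuclear, $\Oi$-stable, tight $X$-$C^\ast$-algebras. An element $x\in KK(X;A,B)$ is the class of an $X$-isomorphism $A\to B$ if and only if
\[
x\text{ is invertible},\qquad \U_A=\U_B=:\U,\qquad\text{and}\qquad\Gamma^\U(x)[1_A]=[1_B].
\]
The $X$-isomorphism is unique up to asymptotic unitary equivalence.
\end{introtheorem}

Every isomorphism $A\to B$ is an $X$-isomorphism for $X=\Prim A$ and a suitable tight action on $B$, so this is a complete classification up to isomorphism. For stable algebras $\U=\{X\}$ and $K_0(B;\U)=0$. For unital algebras $\U$ consists of all open sets and $K_0(B;\U)=K_0(B)$. These two extreme cases are the two parts of the Kirchberg--Gabe theorem. That theorem is used in our proof and is not reproved here.

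\begin{introcorollary}\label{c:special}
Let $A$ and $B$ be as in Theorem \ref{t:class}.
\begin{itemize}
\item[$(a)$] Suppose that $\limone K_1(B/B(U_n))=0$ for a base $(U_n)$ of $\U_B$, as happens if $B$ has finitely many ideals. Then $A$ and $B$ are $X$-isomorphic if and only if $\U_A=\U_B$ and some invertible element of $KK(X;A,B)$ preserves the $K_0$-class of the unit in each unital quotient.
\item[$(b)$] If $A$ and $B$ are $\mathcal O_2$-stable, then they are $X$-isomorphic if and only if $\U_A=\U_B$.
\end{itemize}
\end{introcorollary}

The hypothesis in $(a)$ cannot be dropped. Example \ref{ex:phantom} gives infinitely many mutually non-isomorphic algebras, any two of which satisfy the criterion in $(a)$.

\subsection*{The main results -- multipliers and Hilbert modules}

The new arguments do not use nuclearity. They compute the $K$-theory of the multiplier algebra, and show that the unit class really is the class of a unit.

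\begin{introtheorem}\label{t:mult}
Let $B$ be a separable, $\Oi$-stable $C^\ast$-algebra and $X=\Prim B$. There is an isomorphism $K_\ast(\M(B))\cong K_\ast(B;\U_B)$ taking $[1_{\M(B)}]$ to $[1_B]$.
\end{introtheorem}

They also give the range of the invariant. Call a filter of open subsets of $X$ \emph{admissible} if it has a base $X=U_0=U_1\supseteq U_2\supseteq\cdots$ such that, for each $n\geq0$, the set $U_{n+1}\setminus U_{n+2}$ is contained in a compact subset of $U_n$. Compact sets are not required to be closed or Hausdorff.

A full hereditary subalgebra $C\subseteq B\otimes\K$ is a tight $\Prim B$-$C^\ast$-algebra. A continuous approximate identity of $C$ defines a class $\langle C\rangle\in K_0(B;\U_C)$, the image of its unit class.

\begin{introtheorem}[Hilbert modules and the range]\label{t:range}
Let $B$ be a separable, $\Oi$-stable $C^\ast$-algebra, $X=\Prim B$ and $D=B\otimes\K$. The assignment
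\[
\overline{CD}\mapsto(\U_C,\langle C\rangle)
\]
is a bijection from the isomorphism classes of full, countably generated Hilbert $D$-modules onto the pairs $(\U,\xi)$, where $\U$ is an admissible filter and $\xi\in K_0(B;\U)$.
\end{introtheorem}

The usual way from a stable isomorphism to a unital one is to compare two full projections in $B\otimes\K$ by their $K_0$-classes, see for instance \cite[Section 3]{ERR2}. We do this in the algebra $J$ of multipliers of $B\otimes\K$ which become compact over each unital quotient of $B$. Section \ref{s:filter} sets up the invariant. Section \ref{s:mult} computes $K_\ast(J)$. Section \ref{s:key} shows that $1_{\M(B)}$ is full in $J$ and derives two key lemmas, from which the theorems are deduced in Section \ref{s:main}.

\subsection*{Notation}

Ideals are closed and two-sided, and the ideals of $D$, $D\otimes\K$ and $D\otimes\Oi$ are identified. For an ideal $I$ of $D$ and $x\in\M(D)$, let $\|x\|_I$ be the norm of the image of $x$ in $\M(D/I)$. We say that $x$ is \emph{compact modulo $I$} if this image lies in $D/I$. Indices start at $0$. The matrix units of $\K$ are $e_{k,l}$, the corner embedding is $j(a)=a\otimes e_{0,0}$, and $s_0,s_1,\dots$ are the canonical generators of $\Oi$.

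Put $\Rp=[0,\infty)$ and $D_\as=C_b(\Rp,D)/C_0(\Rp,D)$. All paths are norm-continuous. For $\ast$-homomorphisms $\phi,\psi\colon A\to D$ with $A$ separable, we write $\phi\mvn\psi$ (asymptotic Murray--von Neumann equivalence) if there is a contraction $v\in D_\as$ with $v^\ast\phi(-)v=\psi$ and $v\psi(-)v^\ast=\phi$. By \cite[Lemma 2.5]{Gab} one then has
\begin{equation}\label{eq:v}
\phi(a)v=v\psi(a),\qquad v^\ast v\psi(a)=\psi(a),\qquad vv^\ast\phi(a)=\phi(a)\qquad(a\in A).
\end{equation}

\section{$K$-theory along a filter}\label{s:filter}

\subsection{The Milnor sequence}

\begin{definition}
For a filter $\F$ of ideals of a $C^\ast$-algebra $D$, put
\[
N_\F:=\{f\in C_b(\Rp,D):\lim_{t\to\infty}\|f(t)\|_I=0\text{ for all }I\in\F\},\qquad D_\F:=C_b(\Rp,D)/N_\F .
\]
\end{definition}

Thus $K_\ast(A;\U)=K_\ast((A\otimes\K)_\F)$, where $\F$ is the filter generated by the ideals $A(U)$ with $U\in\U$. This is a functor for $X$-equivariant $\ast$-homomorphisms.

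The following is Milnor's telescope argument. It uses that $K_\ast(\prod_nD_n)\to\prod_nK_\ast(D_n)$ is an isomorphism when each $\M(D_n)$ receives a unital $\ast$-homomorphism from $\mathcal O_2$. Such algebras are quasi-stable, so this is a case of \cite[Proposition 2.7.12]{WY}.

\begin{proposition}\label{p:milnor}
Suppose that $\M(D)$ receives a unital $\ast$-homomorphism from $\mathcal O_2$.
\begin{itemize}
\item[$(a)$] The constant embeddings of $D$ into $C_b(\Rp,D)$ and $D_\as$ induce isomorphisms in $K$-theory.
\item[$(b)$] For a filter $\F$ with base $(I_n)$ there is an exact sequence
\[
0\to\limone K_{1-i}(D/I_n)\to K_i(D_\F)\to\varprojlim K_i(D/I_n)\to0 .
\]
It is natural for $\ast$-homomorphisms which map one base termwise into the other.
\end{itemize}
\end{proposition}

\begin{proof}
For a decreasing sequence $\mathbf I=(I_n)$ of ideals, let $N(\mathbf I)$ consist of those $f\in C_b(\Rp,D)$ with $f(t)\in I_n$ whenever $t\geq n$. Put $T(\mathbf I)=C_b(\Rp,D)/N(\mathbf I)$. Evaluation at the integers gives an extension
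\[
0\to\prod_nC_0((n,n+1),D/I_n)\to T(\mathbf I)\to\prod_nD/I_n\to0 .
\]
$K$-theory commutes with both products. By restricting to $[n,n+1]$ one sees that the boundary map is, up to a sign, $(x_n)_n\mapsto(x_n-\pi_{n\ast}x_{n+1})_n$, where $\pi_n\colon D/I_{n+1}\to D/I_n$ is the quotient map. This gives a natural exact sequence as in $(b)$ with $T(\mathbf I)$ in place of $D_\F$. The case $I_n=0$ proves $(a)$, because $C_0(\Rp,D)$ is contractible.

The bases of $\F$ are directed under termwise inclusion, since the termwise sum of two bases is a base. The union of the corresponding ideals $N(\mathbf I)$ is dense in $N_\F$. Indeed, let $f\in N_\F$ be positive and $\epsilon>0$. The ideals $I_n'$ generated by $I_n$ and $\{(f(t)-\epsilon)_+:t\geq n\}$ form a base $\mathbf I'$, and $(f-\epsilon)_+\in N(\mathbf I')$. Hence $D_\F=\varinjlim T(\mathbf I)$.

If $\mathbf I\subseteq\mathbf I'$ are bases, then $(K_\ast(D/I_n))_n\to(K_\ast(D/I'_n))_n$ is a pro-isomorphism, so it induces isomorphisms on $\varprojlim$ and $\limone$. By the five lemma $T(\mathbf I)\to T(\mathbf I')$ is an isomorphism in $K$-theory. Therefore so is $T(\mathbf I)\to D_\F$.
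\end{proof}

\subsection{Unital quotients}

Let $\F_A$ denote the set of ideals $I$ of $A$ for which $A/I$ is unital.

\begin{lemma}\label{l:base}
Let $h\in A$ be strictly positive with $\|h\|<1$, and let $I_n$ be the ideal generated by $h(2^{-n}-h)_+$. Then $I_0=A$, and $\F_A$ is the filter with base $(I_n)$.
\end{lemma}

\begin{proof}
A $C^\ast$-algebra with a strictly positive element is unital exactly when the spectrum of that element misses $(0,2^{-n})$ for some $n$. For $h+I\in A/I$ this says that $I_n\subseteq I$.
\end{proof}

In particular, if $A$ is a separable, lower semicontinuous $X$-$C^\ast$-algebra, then $\U_A$ is the filter with base $(\Psi_A(I_n))$.

\begin{definition}
Let $\psi\colon A\to D$ be a $\ast$-homomorphism with $A$ separable. Let $\F_\psi$ be the set of ideals $I$ of $D$ with $\psi^{-1}(I)\in\F_A$. For a filter $\F\subseteq\F_\psi$, let $p_\psi\in D_\F$ be the class of the path $\psi(e_t)$, where $(e_t)_{t\in\Rp}$ is a continuous approximate identity of $A$.
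\end{definition}

Modulo $I\in\F_\psi$, the path $\psi(e_t)$ converges in norm to the unit of the image of $A$ in $D/I$. So $p_\psi$ is a projection, and it does not depend on $(e_t)$. The unit class is $[1_A]=[p_j]$. Its image in \eqref{eq:milnorintro} is the sequence of the classes of the units of $A/A(U_n)$.

\begin{remark}\label{r:her}
By Lemma \ref{l:base}, $\F_\psi$ is a filter, with a base given by the ideals generated by $\psi(I_n)$. Let $C$ be the hereditary subalgebra generated by $\psi(A)$, with inclusion $\iota\colon C\to D$. Since $\psi(h)$ is strictly positive in $C$, we have $\F_\iota=\F_\psi$ and $p_\iota=p_\psi$.
\end{remark}

\begin{lemma}\label{l:invariance}
If $\phi\mvn\psi$, then $\phi^{-1}(I)=\psi^{-1}(I)$ for all ideals $I$. Moreover $p_\phi\sim p_\psi$ in $D_\F$ for every filter $\F\subseteq\F_\phi=\F_\psi$.
\end{lemma}

\begin{proof}
The first claim is clear. Let $v$ implement the equivalence. Given $I\in\F$, let $a\in A$ lift the unit of $A/\phi^{-1}(I)$. Modulo $I$, the paths $\phi(e_t)$ and $\psi(e_t)$ converge to $\phi(a)$ and $\psi(a)$. Hence $v^\ast p_\phi v=p_\psi$ and $vp_\psi v^\ast=p_\phi$ in $D_\F$, and $vp_\psi$ is a partial isometry from $p_\psi$ to $p_\phi$.
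\end{proof}

\subsection{The action of $KK(X)$}

We use the Cuntz pair picture \cite[Section 12.3]{Gab}. For separable $A$ and $B$, the group $KK(X;A,B)$ consists of homotopy classes of pairs of $\ast$-homomorphisms $\phi_0,\phi_1\colon A\to\M(B\otimes\K)$ which agree modulo $B\otimes\K$ and satisfy $\|\phi_i(a)\|_{B(U)}=0$ for $a\in A(U)$. A homotopy is such a pair for $A$ and $C([0,1],B)$. The next proof is the standard argument of Cuntz and Higson.

\begin{proposition}\label{p:gamma}
Let $A$ and $B$ be separable $X$-$C^\ast$-algebras and let $\U$ be a filter of open sets. Each $x\in KK(X;A,B)$ induces a homomorphism $\Gamma^\U(x)\colon K_\ast(A;\U)\to K_\ast(B;\U)$, compatible with the maps induced by $x$ on the groups $K_\ast(A/A(U))$, $U\in\U$. Moreover:
\begin{itemize}
\item[$(a)$] $\Gamma^\U(KK(X;\phi))=\phi_\ast$ for every $X$-equivariant $\ast$-homomorphism $\phi\colon A\to B$;
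\item[$(b)$] if $\U\subseteq\U_A$ and $x=[\psi,0]$ with $\psi\colon A\to B\otimes\K$, then $\Gamma^\U(x)[1_A]=[p_\psi]$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{p:milnor} and the five lemma, both $j\colon B\to B\otimes\K$ and the constant embedding $B\to C([0,1],B)$ induce isomorphisms on $K_\ast(-;\U)$. In particular $\ev_0$ and $\ev_1$ induce the same map.

Given a Cuntz pair $(\phi_0,\phi_1)$ representing $x$, put
\begin{align*}
E&=\{(a,m)\in A\oplus\M(B\otimes\K):m-\phi_0(a)\in B\otimes\K\},\\
E(U)&=\{(a,m)\in E:a\in A(U),\ \|m\|_{B(U)}=0\}.
\end{align*}
The extension $0\to B\otimes\K\to E\to A\to0$ has the $X$-equivariant splittings $\sigma_i(a)=(a,\phi_i(a))$. It remains split exact after dividing by the ideals attached to any $U$. By the five lemma again, it remains split exact after applying $K_\ast(-;\U)$. So $\sigma_{0\ast}-\sigma_{1\ast}$ takes values in $K_\ast(B\otimes\K;\U)$, and we define
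\[
\Gamma^\U(x)=j_\ast^{-1}\circ(\sigma_{0\ast}-\sigma_{1\ast}).
\]
Applying the construction to a homotopy and evaluating at the endpoints shows that it depends only on $x$. The same formula gives the usual maps on $K_\ast(A/A(U))$, whence the compatibility.

For a pair $(\psi,0)$ we have $E=A\oplus(B\otimes\K)$ and $\Gamma^\U(x)=j_\ast^{-1}\psi_\ast$. Taking $\psi=j\circ\phi$ gives $(a)$. The projections defining $\psi_\ast[1_A]$ and $j_\ast[p_\psi]$ are conjugate by the flip unitary in $\M(\K\otimes\K)$, which gives $(b)$.
\end{proof}

Elements of $KK_\nuc(X;A,B)$ act through their images in $KK(X;A,B)$.

\section{Multipliers which are compact along a filter}\label{s:mult}

In this section $D$ is any separable, stable $C^\ast$-algebra, and $\F$ is any filter of ideals of $D$. Put
\[
J=J_\F:=\{x\in\M(D):x\text{ is compact modulo every }I\in\F\}.
\]
This is an ideal of $\M(D)$ containing $D$. Consider the following ideals of $C_b(\Rp,\M(D))$:
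\[
\fD=C_b(\Rp,D),\qquad\fM=\{f:\|f(t)\|_I\to0\text{ for all }I\in\F\},\qquad\fN=\fD\cap\fM=N_\F .
\]
We claim that
\begin{equation}\label{eq:paths}
C_b(\Rp,J)\subseteq\fD+\fM .
\end{equation}
Let $(I_n)$ be a base and $f\in C_b(\Rp,J)$. By compactness there are positive contractions $e_n\in D$ with $\|f(t)(1-e_n)\|_{I_n}\leq2^{-n}$ for $t\leq n+1$. Interpolate linearly to get $(e_t)_{t\in\Rp}$. Then $t\mapsto f(t)e_t$ is in $\fD$ and $t\mapsto f(t)(1-e_t)$ is in $\fM$, as claimed.

Restricting to constant paths, we obtain a $\ast$-homomorphism
\[
\kappa\colon J\to\fD+\fM\to(\fD+\fM)/\fM=D_\F .
\]
The element $\kappa(x)$ is represented by any bounded path in $D$ which converges to $x$ modulo each $I\in\F$. This section is devoted to the following result.

\begin{theorem}\label{t:kappa}
The map $\kappa_\ast\colon K_\ast(J_\F)\to K_\ast(D_\F)$ is an isomorphism.
\end{theorem}

Fix isometries $w_k\in\M(D)$ with $\sum_kw_kw_k^\ast=1$ strictly, and let $S=\sum_kw_{k+1}w_k^\ast$ be the associated shift.

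\begin{lemma}\label{l:swindle}
$K_\ast(\fM)=0$.
\end{lemma}

\begin{proof}
The infinite repeat $\mu(x)=\sum_kw_kxw_k^\ast$ satisfies $\|\mu(x)\|_I=\|x\|_I$. Applied pointwise, it is therefore an endomorphism of $\fM$. We have the orthogonal sum $\mu(x)=w_0xw_0^\ast+S\mu(x)S^\ast$, and conjugation by an isometric multiplier acts trivially on $K$-theory. So $\mu_\ast=\id+\mu_\ast$.
\end{proof}

The main point is to study the injective $\ast$-homomorphism
\[
\alpha\colon J/D\to(\fD+\fM)/\fD=\fM/\fN .
\]
Call a sequence $0=t_0<t_1<\cdots$ tending to infinity \emph{adapted} to a set $C$ of bounded paths if, for each $f\in C$, the oscillation of $f$ on $[t_k,t_{k+1}]$ tends to $0$ as $k\to\infty$. Every separable $C$ has an adapted sequence, by uniform continuity on compact intervals. The two devices used below are familiar from extension theory: gluing along a quasicentral approximate identity \cite{Arv}, and sampling a path so that it commutes with a shift modulo compacts, cf.\ \cite{MT}.

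\begin{lemma}\label{l:inj}
$\alpha_\ast$ is injective.
\end{lemma}

\begin{proof}
Suppose $\alpha_\ast\xi=0$. By continuity of $K$-theory there are separable $C^\ast$-subalgebras $C_0\subseteq J$ and $C\subseteq\fD+\fM$, with $C_0\subseteq C$, such that $\xi$ comes from a class in $K_\ast(C_0/(C_0\cap D))$ which vanishes in $K_\ast(C/(C\cap\fD))$. After enlarging $C$ we may assume that $C=(C\cap\fD)+(C\cap\fM)$.

Let $(t_k)$ be adapted to $C$. Let $(f_i)$ be a dense sequence in $C$ which includes dense subsets of $C_0$ and of $C\cap\fD$. Choose a quasicentral approximate identity $(e_k)$ of $D$ with $e_{k+1}e_k=e_k$, such that the elements $d_0=e_0^{1/2}$ and $d_k=(e_k-e_{k-1})^{1/2}$ satisfy, for all $i<k$,
\begin{equation}\label{eq:qc}
\|[d_k,f_i(t_k)]\|\leq2^{-k},\qquad\text{and}\qquad\|d_kf_i(t_k)\|\leq2^{-k}\ \text{ if }f_i\in\fD .
\end{equation}
For this it suffices that, for $i\leq k$, the element $e_k$ almost commutes with $f_i(t_k)$ and $f_i(t_{k+1})$, and is almost a unit for $f_i(t_{k+1})$ if $f_i\in\fD$. Note that $\sum_kd_k^2=1$ strictly and that $d_kd_l=0$ for $|k-l|\geq2$. Define a completely positive contraction
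\[
\Delta\colon C\to\M(D),\qquad\Delta(f)=\sum_kd_kf(t_k)d_k .
\]
By \eqref{eq:qc} and density, $\Delta(C\cap\fD)\subseteq D$, and $\Delta(x)-x\in D$ for $x\in C_0$. If $f\in C\cap\fM$ and $I\in\F$, then $\|f(t_k)\|_I\to0$, so the series converges in norm modulo $I$. Hence $\Delta(C)\subseteq J$.

Let $f,g\in C$. Both $[d_k,g(t_k)]$ and $g(t_{k+1})-g(t_k)$ tend to $0$ in norm. Hence so does
\[
b_k:=d_k\Delta(g)-g(t_k)d_k=\sum_{|l-k|\leq1}\bigl(d_kd_lg(t_l)d_l-g(t_k)d_kd_l^2\bigr).
\]
Now $\Delta(f)\Delta(g)-\Delta(fg)=\sum_kc_k$, where $c_k=d_kf(t_k)b_k\in D$. These terms tend to $0$, and $c_k^\ast c_l=c_kc_l^\ast=0$ for $|k-l|\geq4$. So the sum converges in norm and lies in $D$.

Thus $\Delta$ induces a $\ast$-homomorphism $C/(C\cap\fD)\to J/D$ which restricts to the inclusion on $C_0/(C_0\cap D)$. Therefore $\xi=0$.
\end{proof}

\begin{lemma}\label{l:surj}
$\alpha_\ast$ is surjective.
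\end{lemma}

\begin{proof}
The boundary map $\partial\colon K_\ast(\fM/\fN)\to K_{1-\ast}(\fN)$ is an isomorphism by Lemma \ref{l:swindle}. So we must show that every $\eta\in K_\ast(\fN)$ lies in the image of $\partial\circ\alpha_\ast$. Choose a separable $C^\ast$-subalgebra $C\subseteq\fN$ from which $\eta$ comes, and a sequence $(t_k)$ adapted to $C$.

Let $Y=[0,\infty]$. For $f\in C$ define $f_k\in C(Y,\fN)$ by
\[
f_k(R)(t)=f\bigl(\max\{t,\min\{t_k,R\}\}\bigr).
\]
The arguments of $f$ in $f_k(R)(t)$ and $f_{k+1}(R)(t)$ are either equal or both in $[t_k,t_{k+1}]$. Hence $\|f_{k+1}-f_k\|\to0$. Put
\[
\rho_R(f)(t)=\sum_kw_k\,f_k(R)(t)\,w_k^\ast .
\]
For $t<t'$, the norm of $\rho_R(f)(t)-\rho_R(f)(t')$ is at most the oscillation of $f$ on $[t,t']$. Also $\|\rho_R(f)(t)\|_I\leq\sup_{s\geq t}\|f(s)\|_I$. So each $\rho_R$ is a $\ast$-homomorphism $C\to\fM$. We regard $\rho=(\rho_R)_{R\in Y}$ as a $\ast$-homomorphism into $\ell^\infty(Y,\fM)$.

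Let $\fN_0\subseteq\fN$ be the closed span of the subspaces $w_k\fN w_l^\ast$. Both $\rho(C)$ and the Toeplitz algebra $C^\ast(S)$ multiply $C(Y,\fN_0)$ into itself. Hence $C(Y,\fN_0)$ is an ideal of the $C^\ast$-subalgebra $\mathfrak E\subseteq\ell^\infty(Y,\fM)$ generated by it and $\rho(C)C^\ast(S)$. This ideal contains
\[
\rho(f)S-S\rho(f)=\sum_kw_{k+1}(f_{k+1}-f_k)w_k^\ast\qquad\text{and}\qquad(1-SS^\ast)\rho(f)=w_0f_0w_0^\ast .
\]
So there is a $\ast$-homomorphism $\tau\colon C\otimes C(\mathbb T)\to\mathfrak E/C(Y,\fN_0)$ sending $f\otimes z^n$ to the class of $\rho(f)S^n$ for $n\geq0$.

Evaluation at $R$ maps $\mathfrak E$ into $\fM$ and $C(Y,\fN_0)$ into $\fN$. It thus turns $\tau$ into a $\ast$-homomorphism $\tau_R\colon C\otimes C(\mathbb T)\to\fM/\fN$. The maps $\ev_R\colon C(Y,\fN_0)\to\fN$ are all homotopic. By naturality of boundary maps,
\begin{equation}\label{eq:tau}
\partial\circ(\tau_0)_\ast=\partial\circ(\tau_\infty)_\ast .
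\end{equation}

The map $\rho_0$ is the infinite repeat, which commutes with $S$. So $f\otimes T\mapsto\rho_0(f)T$ maps the extension
\[
0\to C\otimes\K\to C\otimes C^\ast(S)\to C\otimes C(\mathbb T)\to0
\]
to $0\to\fN\to\fM\to\fM/\fN\to0$. It induces $\tau_0$ on the quotients, and sends $f\otimes e_{0,0}$ to $w_0fw_0^\ast$. The boundary map of the displayed extension is surjective by Bott periodicity. Hence $\eta$ lies in the image of $\partial\circ(\tau_0)_\ast$.

On the other hand, the element $\sigma(f)=\sum_kw_kf(t_k)w_k^\ast$ lies in $J$, because $f(t_k)\in D$ and $\|f(t_k)\|_I\to0$ for $I\in\F$. Moreover,
\[
\rho_\infty(f)(t)-\sigma(f)=\sum_{t_k<t}w_k(f(t)-f(t_k))w_k^\ast\in D .
\]
So $\rho_\infty(f)-\sigma(f)\in\fD$. As $J$ is an ideal of $\M(D)$, it follows that $\tau_\infty$ factors through $\alpha$. Now apply \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kappa}]
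The inclusion $J\to\fD+\fM$ restricts to $D\to\fD$ and induces $\alpha$ on the quotients. It is an isomorphism in $K$-theory by Proposition \ref{p:milnor}$(a)$, Lemmas \ref{l:inj} and \ref{l:surj}, and the five lemma. The quotient map $\fD+\fM\to D_\F$ is an isomorphism in $K$-theory by Lemma \ref{l:swindle}.
\end{proof}

\section{Comparison of multipliers and two key lemmas}\label{s:key}

From now on $\Oi$-stable algebras are non-zero, the other case being trivial. We use the following known facts.
\begin{itemize}
\item[(F1)] The inclusion of a full hereditary subalgebra is an isomorphism in $K$-theory. (The non-separable case follows from the separable one by continuity.)
\item[(F2)] If a $C^\ast$-algebra contains a full, properly infinite projection, then every class in its $K_0$-group is represented by such a projection, which is unique up to Murray--von Neumann equivalence. This is due to Cuntz \cite{Cun}, see \cite[Proposition 4.1.4]{Ror}.
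\item[(F3)] Hereditary subalgebras of separable, $\Oi$-stable $C^\ast$-algebras are $\Oi$-stable \cite[Corollary 3.1]{TW}.
\item[(F4)] An $\Oi$-stable $C^\ast$-algebra $D$ is purely infinite \cite[Proposition 4.5]{KR1}. So if $a,b\in D_+$ and $b\in\overline{DaD}$, then $b$ is a limit of elements $c^\ast ac$.
\item[(F5)] Let $D$ be separable and stable. Every countably generated Hilbert $D$-module $E$ is a direct summand of $D$. If $E$ is full, then $\ell^2\otimes E\cong D$. See \cite[Theorem 6.2 and Proposition 7.4]{Lan}.
\end{itemize}

\subsection{Comparison}

When $D=D_0\otimes\Oi$, we regard $\M(D_0)$ and $\Oi$ as commuting subalgebras of $\M(D)$.

\begin{lemma}\label{l:comparison}
Let $D=D_0\otimes\Oi$ with $D_0$ separable and stable, and let $\F$ be a filter with base $(I_n)$. Suppose that $a_n\in(D_0)_+$ and $r_n\in\M(D_0)$ satisfy
\[
I_n\subseteq\overline{Da_nD},\qquad r_na_n=a_n,\qquad\lim_{n\to\infty}\|br_n\|=0\quad(b\in D_0).
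\]
Let $m\geq0$ and $\epsilon>0$, and let $y\in J_\F$ be positive with $\|y\|_{I_m}=0$. Then there is $z\in\M(D)$ such that $\|z^\ast z-y\|\leq\epsilon$, $s_0^\ast z=0$, and $gz=z$ for every $g\in\M(D_0)$ which satisfies $ga_n=a_n$ for all $n\geq m$.
\end{lemma}

\begin{proof}
Put $\epsilon_n=2^{-n-2}\epsilon$. Since $y$ is compact modulo each $I_n$ and vanishes modulo $I_m$, there is an approximate identity $0=e_m\leq e_{m+1}\leq\cdots$ of $D$ with
\[
\|y^{1/2}(1-e_n)y^{1/2}\|_{I_n}<\epsilon_n\qquad(n\geq m).
\]
Let $y_n=y^{1/2}(e_{n+1}-e_n)y^{1/2}\in D_+$. Then $\sum_{n\geq m}y_n=y$ strictly, and $(y_n-\epsilon_n)_+\in I_n$. By (F4) there are $z_n\in a_n^{1/2}D$ with $\|z_n^\ast z_n-y_n\|<2\epsilon_n$. So $\sum_{n\geq m}z_n^\ast z_n$ converges strictly to an element within $\epsilon$ of $y$.

We claim that $z=\sum_{n\geq m}s_{n+1}z_n$ converges strictly. For $Z=\sum_{n=p}^qs_{n+1}z_n$ we have $Z^\ast Z=\sum_{n=p}^qz_n^\ast z_n$. So these sums are bounded, and $\|Zd\|\to0$ as $p,q\to\infty$ for every $d\in D$. For $b\in D_0$ we have $bZ=\sum_{n=p}^qs_{n+1}br_nz_n$, and therefore
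\[
\|bZ\|^2\leq(\|y\|+\epsilon)\sup_{n\geq p}\|br_n\|^2\to0 .
\]
As $DD_0$ is dense in $D$, the claim follows. Clearly $z^\ast z=\sum_nz_n^\ast z_n$ and $s_0^\ast z=0$. Finally, any $g$ as in the statement commutes with $s_{n+1}$ and satisfies $gz_n=z_n$.
\end{proof}

\begin{lemma}\label{l:full}
Let $B=B_0\otimes\Oi$ be separable, let $J=J_{\F_B}\subseteq\M(B\otimes\K)$, and let $P=1\otimes e_{0,0}$. Let $h\in B_0$ be strictly positive with $\|h\|<1$, and let $(I_n)$ be the base of $\F_B$ from Lemma \ref{l:base}. Identify $\M(B)$ with $P\M(B\otimes\K)P$.
\begin{itemize}
\item[$(a)$] If $y\in J$ is a positive contraction with $\|y\|_{I_m}=0$, and $0<\epsilon\leq1$, then there is $z\in PJ$ with $\|z^\ast z-y\|\leq\epsilon$ and $\|hz\|\leq2^{2-m}$.
\item[$(b)$] $P$ is a full, properly infinite projection in $J$, and $PJP=\M(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the definition of $\F_B$ we have $P\in J$, so $PJ=P\M(B\otimes\K)$. Let $g_n\colon\Rp\to[0,1]$ be continuous, equal to $1$ on $[0,2^{-n}]$ and to $0$ on $[2^{1-n},\infty)$. Put
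\[
D_0=B_0\otimes\K,\qquad a_n=h(2^{-n}-h)_+\otimes e_{0,0},\qquad r_n=g_n(h)\otimes e_{0,0}.
\]
Since $\|hr_n\|\leq2^{1-n}$ and $D_0P=\overline{D_0h}$, the hypotheses of Lemma \ref{l:comparison} hold. The resulting $z$ satisfies $r_mz=z$ and $\|z\|\leq2$, which proves $(a)$.

For $m=0$ the condition $\|y\|_{I_m}=0$ is vacuous, and $z^\ast z=z^\ast Pz$. So $P$ is full in $J$. It is properly infinite because $\Oi\subseteq\M(B)$.
\end{proof}

\subsection{Hereditary subalgebras}

\begin{lemma}[Key lemma for existence]\label{l:keyexist}
Let $D$ be separable, stable and $\Oi$-stable. Let $C,C'\subseteq D$ be full hereditary subalgebras, with inclusions $\iota$ and $\iota'$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\overline{CD}\cong\overline{C'D}$ as Hilbert $D$-modules;
\item[$(ii)$] there is an isomorphism $\theta\colon C\to C'$ with $\iota'\circ\theta\mvn\iota$;
\item[$(iii)$] $\F_\iota=\F_{\iota'}=:\F$, and $[p_\iota]=[p_{\iota'}]$ in $K_0(D_\F)$.
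\end{itemize}
\end{lemma}

\begin{proof}
$(i)\Rightarrow(ii)$: The compact operators on $\overline{CD}$ are given by left multiplication by $C$. So conjugation by a unitary $T\colon\overline{CD}\to\overline{C'D}$ gives an isomorphism $\theta\colon C\to C'$. Let $(e_t)$ be a continuous approximate identity of $C$, and put $v_t=T(e_t)\in D$. For $c\in C$ we have
\[
v_t^\ast\theta(c)v_t=e_tce_t\to c,\qquad v_tcv_t^\ast=\theta(e_tce_t)\to\theta(c).
\]

$(ii)\Rightarrow(iii)$: This follows from Lemma \ref{l:invariance} and Remark \ref{r:her}.

$(iii)\Rightarrow(i)$: By (F5) there is a unitary $\ell^2\otimes\overline{CD}\to D$. Conjugation by it gives an isomorphism $\Theta\colon C\otimes\K\to D$, which we extend to multipliers. Put $Q=\Theta(1\otimes e_{0,0})$. The unitary maps the first copy of $\overline{CD}$ onto $QD$. So $\overline{CD}\cong QD$, and $\Theta\circ j\mvn\iota$ by the first paragraph.

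By Lemma \ref{l:invariance}, $\Theta^{-1}(I)=(C\cap I)\otimes\K$ for all ideals $I$. Thus $\Theta$ carries $\F_C$ to $\F$, and $J_{\F_C}$ onto $J_\F$. By (F3) and Lemma \ref{l:full}$(b)$ applied to $C$, the projection $Q$ is full and properly infinite in $J_\F$. Also $\kappa(Q)=p_{\Theta\circ j}\sim p_\iota$.

Construct $Q'$ from $C'$ in the same way. Then $\kappa_\ast[Q]=\kappa_\ast[Q']$, so $[Q]=[Q']$ in $K_0(J_\F)$ by Theorem \ref{t:kappa}. By (F2) we have $Q\sim Q'$, and therefore $QD\cong Q'D$.
\end{proof}

\subsection{Unitary paths}

To turn an asymptotic Murray--von Neumann equivalence into a unitary one, we must correct it by a path which tends to zero strictly. The obstruction lies in the $K$-theory of such paths.

\begin{lemma}\label{l:H}
Let $B$ be separable and $\Oi$-stable, and let $H=\{x\in\M(B)_\as:xB=Bx=0\}$. Then $K_\ast(H)=0$.
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{l:full}, with $D=B\otimes\K$ and $\F=\F_B$. Let $L\subseteq J_\as$ be the ideal of classes of paths which tend to zero modulo every $I\in\F$. By \eqref{eq:paths} we have $J_\as/L=D_\F$, and the composition $J\to J_\as\to D_\F$ is $\kappa$. Since $J$ is an ideal of $\M(D)$, which contains $\mathcal O_2$ unitally, Proposition \ref{p:milnor}$(a)$ applies to $J$. Together with Theorem \ref{t:kappa} it shows that $J_\as\to J_\as/L$ is an isomorphism in $K$-theory. So $K_\ast(L)=0$.

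The algebra $H=\{x\in PJ_\as P:hx=xh=0\}$ is hereditary in $J_\as$. It lies in $L$, because $h$ is invertible in $B/I$ for $I\in\F$. By (F1) it remains to show that $H$ is full in $L$.

Let $f$ be a path of positive contractions representing an element of $L$, let $(t_k)$ be adapted to $f$, and let $0<\epsilon\leq1$. Put $y_k=(f(t_k)-\epsilon)_+$. There are integers $m(k)\to\infty$ with $\|y_k\|_{I_{m(k)}}=0$. Lemma \ref{l:full}$(a)$ gives $z_k\in PJ$ with $\|z_k^\ast z_k-y_k\|\leq\epsilon$ and $\|hz_k\|\to0$. Let $(\lambda_k)$ be the piecewise linear partition of unity on $\Rp$ with $\lambda_k(t_l)=\delta_{k,l}$, and set
\[
z(t)=\sum_k\lambda_k(t)^{1/2}s_kz_k .
\]
The isometries $s_k$ commute with $P$ and $h$. So $z(t)\in PJ$, and
\[
z(t)^\ast z(t)=\sum_k\lambda_k(t)z_k^\ast z_k,\qquad\|hz(t)\|^2\leq\sum_k\lambda_k(t)\|hz_k\|^2\to0 .
\]
In $J_\as$ this gives $zz^\ast\in H$ and $\|z^\ast z-f\|\leq2\epsilon$. Hence $f$ lies in the ideal generated by $H$.
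\end{proof}

The following extends \cite[Proposition 2.3]{Gab}, which treats stable targets and unital maps, to non-degenerate maps into any separable, $\Oi$-stable target.

\begin{lemma}[Key lemma for uniqueness]\label{l:keyunique}
Let $A$ and $B$ be separable with $B$ $\Oi$-stable, and let $\phi,\psi\colon A\to B$ be non-degenerate $\ast$-homomorphisms. If $\phi\mvn\psi$, then $\phi$ and $\psi$ are asymptotically unitarily equivalent.
\end{lemma}

\begin{proof}
Let $v=(v_t)\in B_\as$ implement the equivalence. Let $H$ be as in Lemma \ref{l:H}, and let $N=\{x\in\M(B)_\as:xH+Hx\subseteq H\}$. This is a unital $C^\ast$-algebra containing $H$ as an ideal. For $x\in H$ and $a\in A$, \eqref{eq:v} gives $\phi(a)vx=v\psi(a)x=0$ and $xv\psi(a)=x\phi(a)v=0$. By non-degeneracy, $v\in N$. In the same way, \eqref{eq:v} shows that $1-v^\ast v$ and $1-vv^\ast$ lie in $H$. Put
\[
W=\begin{pmatrix}v&(1-vv^\ast)^{1/2}\\-(1-v^\ast v)^{1/2}&v^\ast\end{pmatrix},\qquad q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad p=WqW^\ast .
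\]
Then $W$ is a unitary in $M_2(N)$, and $p-q\in M_2(H)$.

By \cite[Proposition 4.5]{Gab}, applied to $\id_{\Oi}$, the algebra $(\Oi)_\as\cap\Oi'$ contains two isometries with orthogonal ranges. Write $B=B_0\otimes\Oi$. Paths representing these isometries asymptotically commute with $B$, uniformly on compact sets. After speeding them up, they asymptotically commute with $v_t$ and $v_t^\ast$ as well. So there is a unital copy $O\subseteq\M(B)_\as$ of $\Oi$ which commutes with $B$ and $v$. In particular $O\subseteq N$, and $E=H+O$ is a unital $C^\ast$-algebra with $E/H=O$.

The projections $p,q\in M_2(E)$ commute with $O\otimes1_2$, so they are properly infinite. Clearly $q$ is full. As $M_2(H)W=M_2(H)$, the ideal generated by $p$ contains $M_2(H)qM_2(H)$. It therefore contains $M_2(H)$, and hence $q$. So $p$ is full too. Since $K_0(H)=0$ and $p-q\in M_2(H)$, we have $[p]=[q]$ in $K_0(E)$.

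By (F2) there is $V\in M_2(E)$ with $V^\ast V=p$ and $VV^\ast=q$. Modulo $M_2(H)$ it has the form $w\oplus0$ with $w\in O$ unitary. Replacing $V$ by $(w^\ast\oplus0)V$, we may assume that $V-q\in M_2(H)$. Now $VW$ has source and range projection $q$. So $VW=u\oplus0$ for a unitary $u\in\M(B)_\as$, and $u-v\in H$. Hence
\[
\phi(a)u=\phi(a)v=v\psi(a)=u\psi(a)\qquad(a\in A).
\]
By polar decomposition, $u$ lifts to a path of unitaries in $\M(B)$.
\end{proof}

\section{The main theorems}\label{s:main}

\subsection{Proving Theorems \ref{t:exist}, \ref{t:unique} and \ref{t:class}}

We need the following parts of the general existence, uniqueness and classification theorems in \cite[Section 1]{Gab}. In (G2), the strong $\Oi$-stability required there is automatic by \cite[Proposition 4.5]{Gab}.
\begin{itemize}
\item[(G1)] For $A$ and $B$ as in Theorem \ref{t:exist}, every element of $KK_\nuc(X;A,B)$ is the class of a nuclear, $X$-full $\ast$-homomorphism $A\to B$.
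\item[(G2)] For $A$ and $B$ as in Theorem \ref{t:unique}, nuclear, $X$-full $\ast$-homomorphisms $\phi,\psi\colon A\to B$ have the same class in $KK_\nuc(X;A,B)$ if and only if $\phi\mvn\psi$.
\item[(G3)] For stable $A$ and $B$ as in Theorem \ref{t:class}, every invertible element of $KK(X;A,B)$ is the class of an $X$-isomorphism.
\end{itemize}
For nuclear algebras, $KK_\nuc(X)$ and $KK(X)$ coincide.

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $\psi\colon A\to B$ be any nuclear, $X$-full $\ast$-homomorphism with class $x$. One exists by (G1). Let $C\subseteq B\otimes\K$ be the hereditary subalgebra generated by $j(\psi(A))$, with inclusion $\iota$. We translate the three conditions into statements about $C$.

The ideal generated by $\psi(A)$ is $B(\Psi_A(A))$, so (1) holds exactly when $C$ is full. Let $(I_n)$ be a base of $\F_A$. By Remark \ref{r:her} and $X$-fullness, the ideals $B(\Psi_A(I_n))$ form a base of $\F_\iota$, while the sets $\Psi_A(I_n)$ form a base of $\U$. So (2) holds exactly when $\F_\iota=\F_B$. Given (2), Proposition \ref{p:gamma} shows that (3) holds exactly when $[p_\iota]=[1_B]$.

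If $\psi$ is non-degenerate, then $C=j(B)$ and all three conditions hold. Conversely, suppose they hold. Lemma \ref{l:keyexist} with $C'=j(B)$ gives an isomorphism $\theta\colon C\to j(B)$ which is asymptotically Murray--von Neumann equivalent to $\iota$. Then $\phi=j^{-1}\circ\theta\circ j\circ\psi$ is non-degenerate, and $j\circ\phi\mvn j\circ\psi$. Compressing the implementing path by $1\otimes e_{0,0}$ gives $\phi\mvn\psi$. It follows that $\phi$ is nuclear and $X$-full, and it has class $x$ by (G2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
Combine (G2) with Lemma \ref{l:keyunique}. For the converse, note that asymptotic unitary equivalence implies $\mvn$ by \cite[Remark 2.2]{Gab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
The conditions are necessary by Proposition \ref{p:gamma}$(a)$. Uniqueness follows from Theorem \ref{t:unique}, since $X$-isomorphisms of tight algebras are $X$-full.

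Suppose the conditions hold. The corner embeddings are invertible in $KK(X)$ by \cite[Corollary 12.25]{Gab}. So (G3) gives an $X$-isomorphism $\Phi\colon A\otimes\K\to B\otimes\K$ such that $\psi=\Phi\circ j$ satisfies $KK(X;\psi)=KK(X;j)\circ x$. In other words, $x=[\psi,0]$.

The map $\psi$ is an isomorphism of $A$ onto a full hereditary subalgebra $C\subseteq B\otimes\K$. Since $\U_A=\U_B$, we have $\F_\psi=\F_B$. By Proposition \ref{p:gamma}$(b)$,
\[
[p_\psi]=\Gamma^\U(x)[1_A]=[1_B].
\]
Lemma \ref{l:keyexist} now gives an isomorphism $\theta\colon C\to j(B)$ such that the isomorphism $\phi=j^{-1}\circ\theta\circ\psi\colon A\to B$ satisfies $j\circ\phi\mvn\psi$. By Lemma \ref{l:invariance}, $\phi$ is an $X$-isomorphism. By (G2), $KK(X;j\circ\phi)=KK(X;\psi)$, and hence $KK(X;\phi)=x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:special}]
$(a)$: By \eqref{eq:milnorintro}, $K_0(B;\U_B)$ embeds in $\varprojlim K_0(B/B(U_n))$. So the condition on unit classes in Theorem \ref{t:class} may be checked in the unital quotients.

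$(b)$: The canonical endomorphism of $\mathcal O_2$, which is a Cuntz sum $\id\oplus\id$, is homotopic to the identity \cite{Cun}. Tensoring with this homotopy shows that $KK(X;\id_A)=0$ and $KK(X;\id_B)=0$. So $x=0$ is invertible. All quotients of $B$ have trivial $K$-theory, so $K_0(B;\U_B)=0$, and Theorem \ref{t:class} applies.
\end{proof}

\subsection{Proving Theorems \ref{t:mult} and \ref{t:range}}

\begin{proof}[Proof of Theorem \ref{t:mult}]
By Lemma \ref{l:full}$(b)$, $\M(B)$ is a full corner of $J_{\F_B}$. Apply (F1) and Theorem \ref{t:kappa}, and note that $\kappa(1\otimes e_{0,0})=p_j$.
\end{proof}

Recall that the primitive ideal space $X$ of a separable $C^\ast$-algebra is second countable and locally compact, and that the sets $\{\mathfrak p\in X:\|b\|_{\mathfrak p}\geq1\}$ are compact \cite[Section 3.3]{Dix}. In particular, locally closed subsets of $X$ are $\sigma$-compact.

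\begin{lemma}\label{l:realise}
Let $B$, $X$ and $D$ be as in Theorem \ref{t:range}. Let $\U$ be an admissible filter, and let $\F=\{D(U):U\in\U\}$. Then $J_\F$ contains a full, properly infinite projection.
\end{lemma}

\begin{proof}
Choose a base $(U_n)$ with $U_0=U_1=X$, and compact sets $Y_n$ with $U_{n+1}\setminus U_{n+2}\subseteq Y_n\subseteq U_n$. We first arrange that
\begin{equation}\label{eq:cover}
U_{n+1}\subseteq\bigcup_{k\geq n}Y_k\qquad(n\geq0).
\end{equation}
By local compactness we may assume that $U_{n+1}\setminus U_{n+2}$ lies in the interior $Y_n^\circ$. Then the sets $Z_n=U_{n+1}\setminus\bigcup_{k\geq n}Y_k^\circ$ are locally closed and contained in $\bigcap_mU_m$. Write $\bigcup_nZ_n$ as an increasing union of compact sets $L_k$. Replacing $Y_k$ by $Y_k\cup L_k$ gives \eqref{eq:cover}.

Write $B=B_0\otimes\Oi$ and $D_0=B_0\otimes\K$. By compactness, a suitable function of a strictly positive element of $B_0(U_k)$ is a positive contraction $c_k\in B_0(U_k)$ with $\|c_k\|_{\mathfrak p}=1$ for all $\mathfrak p\in Y_k$. Put
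\[
c=\sum_kc_k\otimes e_{k,k},\qquad a_n=\sum_{k\geq n}2^{-k}(c_k-\tfrac34)_+\otimes e_{k,k},\qquad r_n=\sum_{k\geq n}1\otimes e_{k,k}.
\]
Then $c\in J_\F$. By \eqref{eq:cover}, the hypotheses of Lemma \ref{l:comparison} hold for the base $I_n=D(U_{n+1})$.

Let $g_1,g_2\colon[0,1]\to[0,1]$ be continuous functions with $g_1(0)=0$ and $g_1=1$ on $[\frac12,1]$, and with $g_2=0$ on $[0,\frac12]$ and $g_2=1$ on $[\frac34,1]$. Put $y=g_1(c)$ and $g=g_2(c)$. Both lie in $J_\F$, and $ga_n=a_n$ for all $n$. Lemma \ref{l:comparison} with $m=0$ shows that $g$ is full in $J_\F$.

We now use a scaling element, as in \cite{BC} and \cite[Proposition 2.7]{PR}. Lemma \ref{l:comparison} gives $z$ with $\|z^\ast z-y\|<\frac12$, $gz=z$ and $s_0^\ast z=0$. By \cite[Lemma 2.2]{KR2} there is $d$ with $d^\ast z^\ast zd=(y-\frac12)_+$. The contraction $v=\sqrt2\,zd\in J_\F$ satisfies
\[
v^\ast vg=g,\qquad gv=v,\qquad s_0^\ast v=0 .
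\]
Hence $(1-v^\ast v)v=0$, so $w=v+(1-v^\ast v)^{1/2}$ is an isometry, and $Q=1-ww^\ast$ is a projection in $J_\F$. Since $g$ commutes with $s_0$, we get $w^\ast s_0g=0$, and therefore $g=s_0^\ast Qs_0g$. So $Q$ is full in $J_\F$. It is properly infinite, because $QJ_\F Q=\M(QDQ)$ contains $\Oi$ unitally by (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:range}]
By (F5), every full, countably generated Hilbert $D$-module is isomorphic to $\overline{CD}$ for some full hereditary subalgebra $C$. We have $\langle C\rangle=[p_\iota]$ for the inclusion $\iota$. So the assignment is well defined on isomorphism classes and injective by Lemma \ref{l:keyexist}.

To see that $\U_C$ is admissible, let $h\in C$ be strictly positive with $\|h\|<1$. Let $U_n$ be the set of $\mathfrak p\in X$ such that the spectrum of $h$ modulo $\mathfrak p$ meets $(0,2^{1-n})$. By Lemma \ref{l:base} these sets form a base of $\U_C$, and $U_0=U_1=X$. Let $g$ be a continuous function supported in $(0,2^{1-n})$ and equal to $1$ on $[2^{-1-n},2^{-n}]$. The compact set $\{\mathfrak p:\|g(h)\|_{\mathfrak p}\geq1\}$ contains $U_{n+1}\setminus U_{n+2}$ and is contained in $U_n$.

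For surjectivity, let $\U$ be admissible with base $(U_n)$, let $\F$ be the corresponding filter of ideals, and let $\xi\in K_0(B;\U)$. By Lemma \ref{l:realise}, (F2) and Theorem \ref{t:kappa}, there is a full projection $Q\in J_\F$ with $\kappa_\ast[Q]=\xi$. Since $D\subseteq J_\F$, the corner $C=QDQ$ is full in $D$.

An open set $U$ belongs to $\U_C$ exactly when $Q$ is compact modulo $D(U)$. By fullness of $Q$, this means that every element of $J_\F$ is compact modulo $D(U)$. That is true if $U\in\U$. If $U\notin\U$, there are contractions $b_n\in B(U_n)$ with $\|b_n\|_{B(U)}\geq\frac12$, and then $\sum_nb_n\otimes e_{n,n}\in J_\F$ is not compact modulo $D(U)$. So $\U_C=\U$. Finally $p_\iota=\kappa(Q)$, so $\langle C\rangle=\xi$.
\end{proof}

\subsection{The $\limone$-term cannot be ignored}

\begin{example}\label{ex:phantom}
Let $X$ be the infinite mapping telescope of $\mathbb T\to\mathbb T\to\cdots$, where each map has degree $2$. Let $B=C_0(X)\otimes\Oi$, and let $\U$ be the filter of open sets with compact complement. The finite telescopes $X_n$ are compact, exhaust $X$, and satisfy $X_n\subseteq X_{n+1}^\circ$. So their complements form a base of $\U$, and $\U$ is admissible.

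The groups $K_1(C(X_n)\otimes\Oi)$ are all $\mathbb Z$, and the connecting maps are multiplication by $2$. Hence the $\limone$-subgroup of $K_0(B;\U)$ is $\mathbb Z_2/\mathbb Z$, where $\mathbb Z_2$ denotes the $2$-adic integers. For odd $m\geq1$, the element $\xi_m=1/m$ of this subgroup has order $m$.

As in the proof of Theorem \ref{t:range}, choose a full projection $Q_m\in J_\F$ with $\kappa_\ast[Q_m]=\xi_m$, and put $A_m=Q_m(B\otimes\K)Q_m$. These algebras are separable, nuclear, $\Oi$-stable and tight over $X$. They are all $KK(X)$-equivalent to $B$, and $\U_{A_m}=\U$. The unit of every unital quotient of $A_m$ has trivial $K_0$-class, because $\xi_m$ lies in the $\limone$-subgroup. So every $KK(X)$-equivalence between two of them preserves the classes of all these units.

However, $\M(A_m)=Q_mJ_\F Q_m$, so by (F1) and Theorem \ref{t:kappa} the class of the unit in $K_0(\M(A_m))$ has order $m$. The algebras $A_m$ are therefore mutually non-isomorphic.
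\end{example}

\end{document}
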